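# Finite differences on flat surfaces: the eigenvalue error over the whole spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finski proved that each eigenvalue of the rescaled discrete Laplacian on a square-tiled surface with a flat unitary vector bundle converges to the corresponding eigenvalue of the Friedrichs Laplacian. We bound the error from above and below, for all indices and all mesh sizes at once. We also find the exact order of its mean over the first $K$ eigenvalues, up to the top of the discrete spectrum.

We then identify an explicit mesh-dependent self-adjoint extension of the Laplacian which accounts, uniformly in the index, for the whole loss of accuracy caused by the singularities. Along the way we prove a power-saving bound for spectral clusters at a conical point.

**Contents.** 1. Introduction. 2. Analysis on flat surfaces. 3. Finite difference method, proofs of Theorems 1.1, 1.2, 1.5. 4. Spectral clusters at a conical point.

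## 1. Introduction

Determinants, heat traces and zeta functions of a graph Laplacian depend on all of its eigenvalues. When the graphs discretize a surface, it is therefore natural to compare the $k$-th discrete and continuous eigenvalues for $k$ growing with the graph.

Let $\Psi$ be a compact connected surface obtained from finitely many unit squares, called *tiles*, by gluing some pairs of sides isometrically. The corners of the tiles are called *vertices*. Let $F$ be a flat unitary vector bundle over the complement of the vertices. Monodromy around the vertices is allowed.

Divide each tile into $n^2$ *cells* of side $h=1/n$. The graph $\Psi_n$ has a node at the center of each cell and an edge across each interior side of a cell. With $\phi_{v'v}$ the parallel transport along an edge, the discrete Laplacian is
$$\Delta_{\Psi_n}^{F_n}f(v)=\sum_{v'\sim v}\big(f(v)-\phi_{v'v}f(v')\big).$$
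Let $\lambda_1^n\le\dots\le\lambda^n_{N_n}$ be the eigenvalues of $\Delta_n:=n^2\Delta_{\Psi_n}^{F_n}$, where $N_n=n^2\operatorname{Area}(\Psi)\operatorname{rk}F$. Let $\lambda_1\le\lambda_2\le\dots$ be those of the Friedrichs Laplacian $\Delta:=\Delta_\Psi^F$ with Neumann boundary conditions. Both kernels consist of the flat sections, and we call their dimension $k_0$.

Finski [5, Theorem 1.1] proved that $\lambda_k^n\to\lambda_k$ for each fixed $k$, when $\Psi$ is a half-translation surface and $F$ has no monodromy around the vertices. His theorem gives no rate and no uniformity in $k$.

Use polar coordinates $(r,\theta)$ at the vertices. The operator $-\nabla_\theta^2$ acts on sections of $F$ over the link of each vertex, with Neumann conditions if the link is an interval. Let $\nu_j^2$, with $0<\nu_j<1$, be all its eigenvalues in $(0,1)$ over all vertices, with orthonormal eigensections $e_j$. There are finitely many of them. Put
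$$\nu:=\min\big(\{1\}\cup\{\nu_j\}\big).$$
In the setting of [5], $\nu$ is the least of the numbers $1$, $2\pi/\Theta$ for the conical angles $\Theta$, and $\pi/\Theta$ for the boundary angles $\Theta$. All constants below depend only on $\Psi$ and $F$.

**Theorem 1.1.** *There are $c,C>0$ such that for all $n\ge1$ and $k_0<k\le N_n$,*
$$c\,\frac{k^2}{n^2}\le\lambda_k-\lambda_k^n\le C\Big(\frac{k^2}{n^2}+\frac{k^{\nu+1/3}}{n^{2\nu}}\Big).\tag{1.1}$$

For the mean error, the upper and lower bounds match.

**Theorem 1.2.** *There is $K_0$ such that for all $n\ge1$ and $K_0\le K\le N_n$,*
$$\frac1K\sum_{k\le K}(\lambda_k-\lambda_k^n)\asymp\frac{K^2}{n^2}+\frac{K^\nu}{n^{2\nu}}.$$

These theorems immediately show how far Finski's convergence extends.

**Corollary 1.3.** *Let $K=K(n)\le N_n$ and $n\to\infty$.*

*(a) The mean of $|\lambda_k-\lambda_k^n|$ over $k\le K$ tends to $0$ if and only if $K=o(n)$.*

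*(b) If $\nu\ge1/3$, then $\lambda_K-\lambda_K^n\to0$ if and only if $K=o(n)$. The condition is necessary for every $\nu$.*

**Remark 1.4.** In the setting of [5], part (b) covers all planar domains and all translation surfaces of genus two. For $\nu<1/3$ we do not prove sufficiency in (b), although (a) gives convergence for all but a vanishing proportion of the indices. We do not claim that the exponent $1/3$ in (1.1) is optimal. The power $n^{-2\nu}$ is optimal by Theorem 1.2, and on every surface the two sides of (1.1) have the same order for $k\ge n^{6/5}$.

The singular part of the error can be identified on every surface. For $u\in\operatorname{Dom}\Delta$, let $a_j(u)$ be the coefficient of $r^{\nu_j}e_j$ in $u$, defined precisely in (2.3). Put
$$\kappa(\alpha):=8^{-\alpha}\frac{\Gamma(1+\alpha)}{\Gamma(1-\alpha)},\qquad S_j:=\big(r^{\nu_j}+\kappa(\nu_j)\,h^{2\nu_j}r^{-\nu_j}\big)e_j.$$
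The *corrected Laplacian* $\widehat\Delta_n$ acts as the Laplacian away from the vertices. Its domain is spanned by the $u\in\operatorname{Dom}\Delta$ with all $a_j(u)=0$ and by radial cutoffs of the $S_j$. For large $n$ it is self-adjoint, with eigenvalues $0\le\widehat\lambda_k^n\le\lambda_k$ (Proposition 2.2).

**Theorem 1.5.** *There are $n_0$ and $C$ such that for all $n\ge n_0$ and $k_0<k\le N_n$,*
$$|\lambda_k^n-\widehat\lambda_k^n|\le C\,\frac{k^2}{n^2}.$$

Together with the lower bound in (1.1), this expresses the order of every individual error through the two continuous operators:
$$\lambda_k-\lambda_k^n\asymp\frac{k^2}{n^2}+(\lambda_k-\widehat\lambda_k^n).\tag{1.2}$$

**Corollary 1.6.** *Let $\nu<1$ and let $\lambda>0$ be an eigenvalue of $\Delta$. As $n\to\infty$, the numbers $n^{2\nu}(\lambda-\lambda_k^n)$, for the $k$ with $\lambda_k=\lambda$, converge to the eigenvalues of the Hermitian form $2\nu\kappa(\nu)\sum_{\nu_j=\nu}|a_j(u)|^2$ on $\ker(\Delta-\lambda)$.*

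Let us compare with earlier work. Izyurov and Khristoforov [10] treat heat kernels and determinants for more general surfaces and lattices than [5], and note that their determinant asymptotics has a power error term with an unspecified exponent. For planar membranes, comparison of discrete and continuous eigenvalues goes back to Forsythe [6], Weinberger [16], Hubbard [9] and Hersch [7]. For fixed $k$, the order $h^{2\nu}$ is what finite element theory [2] predicts, and it was studied numerically in [1]. Zhang [17] counts reliable eigenvalues of growing index, assuming the error behavior of smooth eigenfunctions. The point of the present results is uniformity in $k$ in the presence of singularities.

Several tools are borrowed. Section 3.1 refines the cell-averaging method of Weinberger and Hersch. Section 3.2 uses Raviart–Thomas fields [15] and the Prager–Synge identity [14]. The discrete power functions of Section 3.3 follow Kenyon [11] and Dubédat [4]. Modeling a small-scale perturbation by a self-adjoint extension is a classical idea, see Nazarov [13]. The exponent $1/3$ of Section 4 is the analogue of Sierpiński's exponent in the circle problem.

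Section 2 contains the continuous preliminaries. Section 3 proves the results above modulo a spectral cluster estimate, Theorem 3.6, which is established in Section 4.

**Notation.** We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Unmarked norms and scalar products are those of $L^2(\Psi)$. The $u_k$ are orthonormal eigensections of $\Delta$. For $k>k_0$, we denote by $\mu_k,\mu_k^n,\widehat\mu_k$ the reciprocals of $\lambda_k,\lambda_k^n,\widehat\lambda_k^n$.

## 2. Analysis on flat surfaces

The material of this section is essentially standard, compare [8, 12]. We prove the scale-invariant versions needed later.

### 2.1. Doubling and piecewise flat sections

If $\partial\Psi\ne\emptyset$, we pass to the double of $\Psi$, which has the same $\nu$. The operators $\Delta,\Delta_n,\widehat\Delta_n$ are the restrictions of the corresponding operators on the double to the sections even under the reflection. Every inequality between quadratic forms below restricts to even sections, and every min-max argument can be run among them. Thus **we assume from now on that $\Psi$ is closed**.

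Diagonalizing the monodromies, we may take $e_j=e^{\pm\mathrm i\nu_j\theta}\xi_j$, where $\xi_j$ is a multivalued flat section near a vertex $P_j$.

Points have zero capacity, so the form domain of $\Delta$ is $H^1$. An $H^1$ section lies in $\operatorname{Dom}\Delta$ exactly when its Laplacian away from the vertices is in $L^2$. For more singular sections, $\Delta$ will also mean the Laplacian away from the vertices. Dirichlet–Neumann bracketing on the tiles gives $\lambda_k\asymp k$ for $k>k_0$. In particular, $h^2\lambda_k\lesssim1$ for $k\le N_n$.

We identify discrete sections with sections that are flat on each cell. Let $\Pi$ be the orthogonal projection onto them, and put
$$q(f):=\langle\Delta_nf,f\rangle=\sum_{\text{edges}}|f(v)-\phi_{v'v}f(v')|^2.$$
The degree bound, and the Poincaré inequality on cells and pairs of adjacent cells, give
$$q(f)\le8h^{-2}\|f\|^2,\qquad\|u-\Pi u\|+h\,q(\Pi u)^{1/2}\lesssim h\|\nabla u\|.\tag{2.1}$$
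Let $\mathcal H:=(\ker\Delta)^\perp$ and $\mathcal H_n:=\Pi\mathcal H\subset\mathcal H$. We write $G$ and $G_n$ for the inverses of $\Delta$ on $\mathcal H$ and of $\Delta_n$ on $\mathcal H_n$.

Fix a smooth function $\chi$ equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. Near a vertex, for $0<\rho\le1$, put $\chi_\rho:=\chi(r/\rho)$ and $A_\rho:=\{\rho/16<r<\rho/2\}$. If $\varphi$ is supported in $A_\rho$ and orthogonal to the flat sections over $A_\rho$, the Poincaré inequality gives
$$|\langle\varphi,u\rangle|\lesssim\rho\,\|\varphi\|\,\|\nabla u\|_{L^2(A_\rho)}.\tag{2.2}$$
Radial multiples of $e_j$ satisfy this orthogonality condition.

### 2.2. Singular coefficients

Put $s_j:=r^{\nu_j}e_j$ and $s_j^*:=r^{-\nu_j}e_j/(2\nu_j)$. For $u\in\operatorname{Dom}\Delta$, define
$$a_j(u):=\langle\Delta u,\chi_\rho s_j^*\rangle-\langle u,\Delta(\chi_\rho s_j^*)\rangle.\tag{2.3}$$
By Green's formula, this is independent of $\rho$, and $a_i(\chi_\rho s_j)=\delta_{ij}$. For $f\in\mathcal H$ we have
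$$a_j(Gf)=\langle f,g_j\rangle,\qquad g_j:=\chi_1s_j^*-G\Delta(\chi_1s_j^*).$$
The sections $g_j\in\mathcal H$ are harmonic away from the vertices.

**Proposition 2.1.** *For $u\in\operatorname{Dom}\Delta$ and $0<\rho\le1$,*
$$\rho^{\nu_j}|a_j(u)|\lesssim\|\nabla u\|_{L^2(r<\rho/2)}+\rho\|\Delta u\|_{L^2(r<\rho/2)}.\tag{2.4}$$
*If all $a_j(u)$ vanish, then $\nabla^2u\in L^2$. In that case, with $\nabla_0^2$ the trace-free Hessian,*
$$\|\nabla^2u\|^2=\|\Delta u\|^2=2\|\nabla_0^2u\|^2.\tag{2.5}$$

*Proof.* We have $\|\chi_\rho s_j^*\|\lesssim\rho^{1-\nu_j}$ and $\|\Delta(\chi_\rho s_j^*)\|\lesssim\rho^{-1-\nu_j}$. So (2.4) follows from (2.2) and (2.3).

Integration by parts proves (2.5) on the space $\mathcal D$ of smooth sections that are flat near the vertices. It remains to show that $\Delta u\in\overline{\Delta\mathcal D}$ when all $a_j(u)$ vanish.

Let $w\in\mathcal H$ be orthogonal to $\Delta\mathcal D$. Then $w$ is harmonic away from the vertices. By separation of variables, near a vertex it is the sum of an $H^1$ section, a combination of the $s_j^*$, and $\xi\log r$ with $\xi$ flat. Testing against $\Delta(\chi_1\xi)$ gives $\xi=0$. After subtracting a combination of the $g_j$, we get a harmonic $H^1$ section in $\mathcal H$, which must vanish. So $w$ lies in the span of the $g_j$, and hence $w\perp\Delta u$. ∎

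For $u\in\operatorname{Dom}\Delta$, put
$$\tilde u:=u-\sum_ja_j(u)\chi_hs_j,\qquad\mathcal N(u)^2:=h^2\|\Delta u\|^2+\sum_jh^{2\nu_j}|a_j(u)|^2.$$
For $h\le\rho\le1$, Proposition 2.1 gives
$$h\|\nabla^2\tilde u\|+\|\nabla(u-\tilde u)\|\lesssim\mathcal N(u)\lesssim(h/\rho)^\nu\big(\|\nabla u\|+\rho\|\Delta u\|\big).\tag{2.6}$$

### 2.3. Krein formula for the corrected Laplacian

Write $S_j=s_j+\tau_js_j^*$, where $\tau_j:=2\nu_j\kappa(\nu_j)h^{2\nu_j}$.

**Proposition 2.2.** *There is $n_0\ge4$ such that, for $n\ge n_0$, the operator $\widehat\Delta_n$ is self-adjoint with kernel $\ker\Delta$. Its inverse on $\mathcal H$ is $\widehat G=G+W$, where $W\ge0$ and*
$$\langle Wf,f\rangle=\big(1+O(h^{2\nu})\big)\sum_j\tau_j|a_j(Gf)|^2.\tag{2.7}$$
*Moreover, $\widehat Gf=w_1+w_2$, where $w_2$ is supported within distance $h/4$ of the vertices and*
$$\|\nabla w_1\|+h^{-1}\|w_2\|\lesssim\langle\widehat Gf,f\rangle^{1/2}.\tag{2.8}$$

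*Proof.* The operator is symmetric by (2.3), the orthogonality of the $e_j$, and the reality of the $\tau_j$.

Put $T:=\operatorname{diag}(\tau_j)$ and $M_{ij}:=a_i(g_j-\chi_1s_j^*)$. The matrix $M$ does not depend on $n$. For $f\in\mathcal H$, the section $Gf+\sum\beta_jg_j$ has Laplacian $f$. It lies in $\operatorname{Dom}\widehat\Delta_n$ exactly when $\beta=T(a(Gf)+M\beta)$. For large $n$ this has the unique solution
$$\beta=T^{1/2}\big(1-T^{1/2}MT^{1/2}\big)^{-1}T^{1/2}a(Gf).$$
Thus the symmetric operator $\widehat\Delta_n$ annihilates $\ker\Delta$ and maps onto $\mathcal H$. It is therefore self-adjoint, with this kernel.

Since $\langle Wf,f\rangle=\sum\beta_j\overline{a_j(Gf)}$, we obtain (2.7), and also $\sum h^{-2\nu_j}|\beta_j|^2\asymp\langle Wf,f\rangle$. Finally, take $w_2:=\sum\beta_j\chi_hs_j^*$ and use $\|\nabla(g_j-\chi_hs_j^*)\|\lesssim h^{-\nu_j}$. ∎

## 3. Finite difference method, proofs of Theorems 1.1, 1.2, 1.5

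Sections 3.1 and 3.2 prove two lower bounds for the error. The first has no dependence on the surface or the bundle.

**Theorem 3.1.** *If $k_0<k\le N_n$ and $t:=\sqrt{\lambda_k}/(2n)<\pi/2$, then*
$$\lambda_k^n\le\frac{2\lambda_k}{t\cot t+t^2/\sin^2t}\le\frac{\lambda_k}{1+\lambda_k^2/(720n^4)}.$$

**Theorem 3.2.** *For all $n\ge1$ and $k_0<k\le N_n$, we have $\mu_k^n-\mu_k\gtrsim h^2$.*

Since $\lambda_k\asymp k$ and $h^2\lambda_k\lesssim1$, Theorem 3.2 gives the lower bound in (1.1). Section 3.3 proves Theorem 1.5, and Section 3.4 deduces the remaining results.

### 3.1. Averages over the sides, a proof of Theorem 3.1

Rescale so that the cells are $[-\frac12,\frac12]^2$. Increase $t$ slightly, so that $Q(u):=\|\nabla u\|^2-4t^2\|u\|^2$ is negative definite on a space of dimension $k$. Put
$$\alpha:=t\cot t,\qquad\beta:=\frac{t^2}{1-\alpha}.$$
As $\alpha\ge\cos t\ge1-t^2/2$, we have $0<\alpha<1<\beta$.

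On one cell, the cosine series gives $u=u_0+\varphi(x)+\psi(y)+w$. Here $u_0$ is constant, $\varphi$ and $\psi$ have mean zero, and $w$ has mean zero on every horizontal and vertical segment. This decomposition is orthogonal for the contribution $Q_\square$ of the cell, and $Q_\square(w)\ge0$.

Since $2t<\pi$, the form $Q_\square$ is positive on the mean-zero functions of $x$. For prescribed values $\varphi_\pm:=\varphi(\pm\frac12)$, it is minimized by a combination of $\sin2tx$ and $\cos2tx-t^{-1}\sin t$. The minimum is
$$\alpha|\varphi_+-\varphi_-|^2+\beta|\varphi_++\varphi_-|^2.$$

Let $m_1,\dots,m_4$ be the averages of $u$ over the sides, in cyclic order. Put $v:=\frac14\sum m_i$ and $d:=\frac14(m_1-m_2+m_3-m_4)$. Then
$$Q_\square(u)\ge\alpha\big(|m_1-m_3|^2+|m_2-m_4|^2\big)+8\beta|d|^2+8\beta|v-u_0|^2-4t^2|u_0|^2.$$
Replace $\beta$ by $\alpha$ in front of $|d|^2$, and minimize over $u_0$. This gives
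$$Q_\square(u)\ge2\alpha\sum_i|m_i-v|^2-\frac{8t^2}{1+\alpha}|v|^2.$$

Let $Jm$ be the discrete section obtained by summing $m$ over the four sides of each cell. Then $JJ^*=8-\Delta_{\Psi_n}^{F_n}$. Summing over the cells, with $\ell^2$ norms on the right, we get
$$Q(u)\ge4\alpha\|m\|^2-\tfrac12\Big(\alpha+\frac{t^2}{1+\alpha}\Big)\|Jm\|^2.$$
The right side is therefore negative definite on a $k$-dimensional space of vectors $m$. So $J^*J$, and hence $JJ^*$, has $k$ eigenvalues larger than $8-8t^2/(\alpha+\alpha^2+t^2)$. As $\alpha^2+t^2=t^2/\sin^2t$, letting $t$ return to its original value proves the first inequality.

The second follows from the Taylor series of the cotangent:
$$t\cot t+\frac{t^2}{\sin^2t}=2+4\sum_{l\ge2}(l-1)\zeta(2l)\Big(\frac t\pi\Big)^{2l}\ge2+\frac{2t^4}{45}.\qquad∎$$

### 3.2. Discrete flows, a proof of Theorem 3.2

The following estimate is proved at the end of this section.

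**Proposition 3.3.** *There is $c>0$ such that for $n\ge n_0$ and $f\in\mathcal H_n$,*
$$\big(\tfrac1{12}+2c\big)h^2\|f\|^2\le\langle G_nf,f\rangle-\langle Gf,f\rangle\lesssim\mathcal N(Gf)^2.$$

*Proof of Theorem 3.2.* Fix a small $\delta>0$. If $h^2\lambda_k\ge\delta$, the claim follows from Theorem 3.1 when $h^2\lambda_k<\pi^2$, and from $h^2\lambda_k^n\le8$ otherwise.

Suppose that $h^2\lambda_k<\delta$, so that $n\ge n_0$. Let $u$ lie in the span of $u_{k_0+1},\dots,u_k$. By (2.6) with $\rho=k^{-1/2}$, the distance from $\nabla u$ to its cellwise mean is $O(\delta^{\nu/2})\|\nabla u\|$.

For an affine section on a cell, $\|u-\Pi u\|^2=\frac{h^2}{12}\|\nabla u\|^2$ there. Subtract from $u$, on each cell, the affine section with the mean gradient, and apply the Poincaré inequality to the rest. For small $\delta$ we get
$$\|u-\Pi u\|^2\le\big(\tfrac1{12}+c\big)h^2\|\nabla u\|^2.$$
Thus $f:=\Pi u$ satisfies $\|f\|^2\ge\mu\|\nabla u\|^2$, where $\mu:=\mu_k-(\frac1{12}+c)h^2>0$. In particular, $u\mapsto f$ is injective. Also
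$$\|f\|^4=|\langle f,u\rangle|^2\le\langle Gf,f\rangle\|\nabla u\|^2,$$
so $\langle Gf,f\rangle\ge\mu\|f\|^2$. By Proposition 3.3, $\langle G_nf,f\rangle\ge(\mu_k+ch^2)\|f\|^2$, and min-max finishes the proof. ∎

*Proof of Proposition 3.3.* Put $u:=Gf$. Call an $F$-valued vector field $\sigma$ *admissible* if it has the form $(p_1+b_1x,\,p_2+b_2y)$ on each cell, in coordinates centered there, has continuous normal components, and satisfies $-\operatorname{div}\sigma=f$.

By Thomson's principle on the graph, $\langle G_nf,f\rangle$ is the minimum of $h^2\sum_{\text{sides}}|\sigma\cdot\mathbf n|^2$ over admissible fields. A direct computation shows that this sum equals $\|\sigma\|^2+\frac{h^2}6(\|b_1\|^2+\|b_2\|^2)$. Integration by parts gives $\langle\sigma,\nabla u\rangle=\langle f,u\rangle=\|\nabla u\|^2$. Therefore
$$\langle G_nf,f\rangle-\langle Gf,f\rangle=\min_\sigma\Big\{\|\sigma-\nabla u\|^2+\frac{h^2}6\big(\|b_1\|^2+\|b_2\|^2\big)\Big\}.\tag{3.1}$$

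For the upper bound, take the field $\sigma$ with the same flux as $\nabla u$ through every side. It is admissible by the divergence theorem. On a cell, this interpolation is bounded on $H^1$ and fixes constant fields. By scaling, $\tilde u$ contributes $O(h^2\|\nabla^2\tilde u\|^2)$ to the expression in braces. Each $a_j(u)\chi_hs_j$ has finite fluxes and contributes $O(h^{2\nu_j}|a_j(u)|^2)$, again by scaling. Now apply (2.6).

For the lower bound, let $\mathcal C$ be the space of fields of the form $(p_1+bx,\,p_2+by)$ on each cell, with no continuity required. Given an admissible $\sigma$, replace $b_1,b_2$ by their mean $-f/2$ to get $\sigma'\in\mathcal C$. The expression in braces equals
$$\frac{h^2}{12}\|f\|^2+\|\sigma-\nabla u\|^2+2\|\sigma-\sigma'\|^2.$$
It therefore suffices to prove
$$h\|f\|\lesssim\operatorname{dist}(\nabla u,\mathcal C).\tag{3.2}$$

Let $P$ be any corner of a cell. Let $\Omega$ be the union of the cells around $P$, and $\Omega'$ the union of their quarters adjacent to $P$. Rescale to $h=1$. Only finitely many such stars with bundles occur.

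Let $X$ be the space of sections in $H^1(\Omega)$ whose Laplacian is a cellwise flat section. On $X$ consider the seminorm
$$p(u):=\|\nabla_0^2\tilde u\|_{L^2(\Omega')}+\sum_{P_j=P}|a_j(u)|.$$
Since $\Delta u$ lies in a finite-dimensional space, $\|\Delta u\|_{L^2(\Omega)}\lesssim\|\nabla u\|_{L^2(\Omega)}$. Subtract the nearest flat section from $u$, multiply by a cutoff equal to $1$ on $\Omega'$, and apply Proposition 2.1. This gives $p(u)\lesssim\|\nabla u\|_{L^2(\Omega)}$.

If $\nabla u\in\mathcal C$, then letting $\rho\to0$ in (2.4) gives $a_j(u)=0$, and hence $p(u)=0$. The space $\nabla X$ is closed in $L^2(\Omega)$, and $\mathcal C$ is finite-dimensional over $\Omega$. Consequently, with distances in $L^2(\Omega)$,
$$p(u)\lesssim\operatorname{dist}(\nabla u,\mathcal C\cap\nabla X)\lesssim\operatorname{dist}(\nabla u,\mathcal C).$$
Scale back and sum the squares over $P$. The sets $\Omega'$ tile $\Psi$, so
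$$h\|\nabla_0^2\tilde u\|+\sum_jh^{\nu_j}|a_j(u)|\lesssim\operatorname{dist}(\nabla u,\mathcal C).$$
Finally, $h\|f\|\le h\|\Delta\tilde u\|+C\sum h^{\nu_j}|a_j(u)|$. With (2.5), this proves (3.2). ∎

### 3.3. Discrete power functions, a proof of Theorem 1.5

Let $n\ge n_0$. For $f,g\in\mathcal H_n$, put
$$D(f,g):=\langle G_nf-\widehat Gf,g\rangle,\qquad\|f\|_\rho^2:=\langle\widehat Gf,f\rangle+\rho^2\|f\|^2+\rho^4q(f).$$

**Proposition 3.4.** *There is $\delta>0$ such that for $\rho\le1$, $h\le\delta\rho$ and $f\in\mathcal H_n$,*
$$|D(f,f)|\lesssim(h/\rho)^2\|f\|_\rho^2.$$

*Proof of Theorem 1.5.* By (2.6), $\mathcal N(Gf)^2\lesssim\langle Gf,f\rangle+h^2\|f\|^2$. So (2.7), Proposition 3.3, Theorem 3.2 and min-max give
$$\mu_k\asymp\mu_k^n\asymp\widehat\mu_k\asymp1/k.$$
We must show that $|\mu_k^n-\widehat\mu_k|\lesssim h^2$, and may therefore assume that $kh^2$ is small. By Proposition 3.4 with $\rho=k^{-1/2}$,
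$$q(f)\lesssim k\|f\|^2\quad\Longrightarrow\quad|D(f,f)|\lesssim kh^2\langle\widehat Gf,f\rangle+h^2\|f\|^2.\tag{3.3}$$
Apply this on the span of the discrete eigensections with indices $k_0+1,\dots,k$. Min-max gives $\widehat\mu_k\ge\mu_k^n-Ch^2$.

Conversely, let $w=\widehat Gg$ lie in the span of the eigensections of $\widehat\Delta_n$ with these indices. Put $b:=\langle\widehat Gg,g\rangle\le\|w\|^2/\widehat\mu_k$ and $f:=\Pi w$. By (2.1) and (2.8),
$$q(f)\lesssim b,\qquad\|f\|^2\ge(\widehat\mu_k-Ch^2)\,b.$$
So $w\mapsto f$ is injective and (3.3) applies. Since $\|f\|^4=|\langle f,\widehat Gg\rangle|^2\le b\,\langle\widehat Gf,f\rangle$, we also have $\langle\widehat Gf,f\rangle\ge(\widehat\mu_k-Ch^2)\|f\|^2$. Now (3.3) and min-max give $\mu_k^n\ge\widehat\mu_k-C'h^2$. ∎

The proof of Proposition 3.4 uses the following variant of the constructions in [4, 11].

**Proposition 3.5.** *Let $0<\alpha<1$. On the lift of $(\frac12+\mathbb Z)^2$ to the universal cover of $\mathbb C\setminus\{0\}$, there is a discrete harmonic function $Z$ such that $e^{-\mathrm i\alpha\theta}Z$ is invariant under $\theta\mapsto\theta+\pi/2$, and*
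$$Z=e^{\mathrm i\alpha\theta}\big(r^\alpha+\kappa(\alpha)r^{-\alpha}\big)+O(r^{\alpha-2}).$$

*Proof.* Put $\epsilon:=(1+\mathrm i)/4$. The lattice points are $z=re^{\mathrm i\theta}=2\epsilon(m+\mathrm il)$, with $m,l\in\mathbb Z$ and $m+l$ odd. The neighbors of $(m,l)$ are $(m\pm1,l\pm1)$. Define
$$E(z,t):=\Big(\frac{1-\epsilon t}{1+\epsilon t}\Big)^m\Big(\frac{1-\mathrm i\epsilon t}{1+\mathrm i\epsilon t}\Big)^l,\qquad Z(z):=\frac1{\Gamma(-\alpha)}\int_{\arg t=-\theta}\big(E(z,t)-1\big)\,\frac{dt}{t^{1+\alpha}}.$$
If $A,B$ denote the two fractions, then $(A+A^{-1})(B+B^{-1})=4$. So $E(\cdot,t)$ is discrete harmonic.

The poles of $E(z,\cdot)$ satisfy $\operatorname{Re}(zt)<0$. Hence the ray of integration can be turned by any angle up to $\pi/2$. The arguments of neighboring points differ by at most $\pi/2$, so one ray serves for a point and its four neighbors. Thus $Z$ is discrete harmonic. The invariance follows from $E(\mathrm iz,t)=E(z,\mathrm it)$.

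On the ray $t=se^{-\mathrm i\theta}$ we have $\operatorname{Re}(\epsilon t)=sm/(4r)$ and $\operatorname{Re}(\mathrm i\epsilon t)=sl/(4r)$. From $\log|\frac{1-w}{1+w}|=-\operatorname{artanh}\frac{2\operatorname{Re}w}{1+|w|^2}$ and $m^2+l^2=2r^2$, we get
$$|E|\le\exp\Big(-\frac{rs}{1+s^2/8}\Big).$$
So $E$ is exponentially small in $r$ for $1\le s\le8$. Expanding the logarithm at $0$ and at $\infty$ gives
$$E=e^{-rs}+O(rs^3e^{-rs/2})\quad(s\le1),\qquad E=-e^{-8r/s}+O(rs^{-3}e^{-4r/s})\quad(s\ge8).$$
Replacing $E$ by $e^{-rs}-e^{-8r/s}$ therefore changes the integral by $O(r^{\alpha-2})$. The new integral equals $e^{\mathrm i\alpha\theta}\big(\Gamma(-\alpha)r^\alpha-\Gamma(\alpha)(8r)^{-\alpha}\big)$. It remains to note that $-\Gamma(\alpha)/\Gamma(-\alpha)=\Gamma(1+\alpha)/\Gamma(1-\alpha)$. ∎

*Proof of Proposition 3.4.* We construct sections on which $D$ is small, and use them to remove the singular coefficients of $Gf$.

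*Step 1: the correctors.* Take $Z$ with $\alpha=\nu_j$, conjugated if $e_j=e^{-\mathrm i\nu_j\theta}\xi_j$. Then $Z_j:=h^{\nu_j}Z(z/h)\xi_j$ is single-valued and discrete harmonic near $P_j$. At the centers of cells, $|Z_j-S_j|\lesssim h^2r^{\nu_j-2}$. Put
$$\varphi_j:=\rho^{-\nu_j}\Delta_n(\chi_\rho Z_j),\qquad\psi_j:=\rho^{-\nu_j}\Delta(\chi_\rho S_j),$$
where in the first formula $\chi_\rho$ is evaluated at the centers. For small $\delta$, the sections $\varphi_j,\psi_j,\Pi\psi_j$ are supported in $A_\rho$. They are orthogonal to the flat sections there; for $\varphi_j$ this is summation by parts. We claim that
$$|\psi_j|+\rho|\nabla\psi_j|\lesssim\rho^{-2},\qquad|\varphi_j-\Pi\psi_j|\lesssim h^2\rho^{-4},\qquad|\chi_\rho Z_j-\Pi(\chi_\rho S_j)|\lesssim h^2r^{\nu_j-2}.\tag{3.4}$$

The first bound is clear. The third follows from Taylor's formula, except on the cells touching $P_j$, where both terms are $O(h^{\nu_j})$.

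For the second, we use the discrete interior gradient estimate [3]: if $|Y|\le L$ and $|\Delta_nY|\le L\rho^{-2}$ on a lattice square of side comparable to $\rho$, then the increments of $Y$ along the edges at its center are $O(Lh/\rho)$. On $A_\rho$ it applies to $Y=Z_j-S_j$ with $L=Ch^2\rho^{\nu_j-2}$, because $\Delta_nS_j=O(h^2\rho^{\nu_j-4})$. Hence $\Delta_n(\chi_\rho Y)=O(h^2\rho^{\nu_j-4})$ near the supports of $\varphi_j$ and $\psi_j$. Taylor's formula for $\chi_\rho S_j$ completes the proof of (3.4).

Write $\langle\varphi_j-\psi_j,w\rangle=\langle\varphi_j-\Pi\psi_j,w\rangle-\langle\psi_j-\Pi\psi_j,w-\Pi w\rangle$. By (2.2), (3.4) and the Poincaré inequality on cells,
$$|\langle\varphi_j-\psi_j,w\rangle|\lesssim(h/\rho)^2\|\nabla w\|_{L^2(A_\rho)}.\tag{3.5}$$
Also, (3.4) gives $\rho\|\varphi_j\|+\rho^2q(\varphi_j)^{1/2}\lesssim1$. Then (2.2) and (2.8) give $\langle\widehat G\varphi_j,\varphi_j\rangle\lesssim\langle\widehat G\varphi_j,\varphi_j\rangle^{1/2}$. Thus
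$$\|\varphi_j\|_\rho\lesssim1.\tag{3.6}$$

*Step 2: the form $D$ on the correctors.* We show that
$$|D(\varphi_j,f)|\lesssim(h/\rho)^2\|f\|_\rho.\tag{3.7}$$
By the definition of $\widehat\Delta_n$, we have $\widehat G\psi_j=\rho^{-\nu_j}\chi_\rho S_j$. Hence
$$D(\varphi_j,f)=\rho^{-\nu_j}\langle\chi_\rho Z_j-\Pi(\chi_\rho S_j),f\rangle-\langle\varphi_j-\psi_j,\widehat Gf\rangle.$$
The last term is handled by (3.5) and (2.8). For the first, by (3.4) it suffices to prove
$$\int_{r<\rho/2}r^{\nu_j-2}|f|\lesssim\rho^{\nu_j}\big(\rho^{-1}\|f\|+q(f)^{1/2}\big).\tag{3.8}$$

Let $m_i$ be the mean of $|f|$ on the ball of radius $r_i:=2^{-i}\rho$ about $P_j$, for $i\ge1$. By Cauchy–Schwarz over the sides of cells, the total variation of $|f|$ in this ball is $O(r_iq(f)^{1/2})$. The $L^1$ Poincaré inequality gives $|m_{i+1}-m_i|\lesssim q(f)^{1/2}$. So $m_i\lesssim\rho^{-1}\|f\|+i\,q(f)^{1/2}$. The integral in (3.8) is $O(\sum r_i^{\nu_j}m_i)$, and (3.8) follows.

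*Step 3: decomposition.* The equation for $\beta$ in the proof of Proposition 2.2 gives $a_i(G\psi_j)=\rho^{-\nu_j}(\delta_{ij}-M_{ij}\tau_j)$. Apply (3.5) to $w=g_i$, for which $\|\nabla g_i\|_{L^2(A_\rho)}\lesssim\rho^{-\nu_i}$. We obtain
$$\rho^{\nu_i}a_i(G\varphi_j)=\delta_{ij}+O\big((h/\rho)^\nu\big).$$
For small $\delta$, we can therefore write $f=f_0+\varphi$, where $\varphi=\sum c_j\varphi_j$ and all $a_i(Gf_0)$ vanish. By (2.4), $|c_j|\lesssim\|f\|_\rho$.

Since $Wf_0=0$, Proposition 3.3 and (3.6) give $|D(f_0,f_0)|\lesssim h^2\|f_0\|^2\lesssim(h/\rho)^2\|f\|_\rho^2$. Finally,
$$D(f,f)=D(f_0,f_0)+2\operatorname{Re}D(\varphi,f)-D(\varphi,\varphi),$$
and (3.6), (3.7) bound the other two terms. ∎

### 3.4. Finite rank perturbations, proofs of Theorems 1.1, 1.2

It remains to compare $G$ with $G+W$. If $\nu=1$, then $W=0$ and both theorems follow from (1.2), the values $n<n_0$ being absorbed in the constants. So assume $\nu<1$. We use the following result of Section 4.

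**Theorem 3.6.** *For every $j$ and every $\lambda\ge\lambda_{k_0+1}$,*
$$\sum_{\lambda\le\lambda_m\le\lambda+\lambda^{1/3}}|a_j(u_m)|^2\lesssim\lambda^{\nu_j+1/3}.$$

Summing over consecutive windows gives
$$\sum_{\lambda_m\ge\lambda}\mu_m^2|a_j(u_m)|^2\lesssim\lambda^{\nu_j-1}.\tag{3.9}$$

*Proof of Theorem 1.1.* Only the upper bound is left. Put $\lambda:=\lambda_k$ and $\varepsilon:=h^2\lambda$. We may assume that $\varepsilon$ is small, as otherwise $\lambda_k\lesssim k^2h^2$.

Let $y>0$ and $x:=y/\lambda^2$. For $f$ in the closed span of the $u_m$ with $m\ge k$, Cauchy–Schwarz gives
$$|a_j(Gf)|^2\le\langle(\mu_k+x-G)f,f\rangle\sum_{m\ge k}\frac{\mu_m^2|a_j(u_m)|^2}{\mu_k-\mu_m+x}.$$
By (3.9), the terms with $\lambda_m>2\lambda$ add up to $O(\lambda^{\nu_j})$. Each remaining term is at most $2|a_j(u_m)|^2/(\lambda_m-\lambda+y)$. Group these in windows of length $\lambda^{1/3}$ and apply Theorem 3.6. With (2.7), this gives
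$$\langle Wf,f\rangle\le C_1\varepsilon^\nu\Big(\frac{\lambda^{1/3}}y+\log\Big(2+\frac\lambda y\Big)\Big)\langle(\mu_k+x-G)f,f\rangle.$$
Choose $y:=2C_1\varepsilon^\nu\lambda^{1/3}+\varepsilon\lambda$. The coefficient is then at most $\frac12+C_1\varepsilon^\nu\log(2+1/\varepsilon)\le1$. By min-max, $\widehat\mu_k\le\mu_k+x$, so $\lambda_k-\widehat\lambda_k^n\le y$. Theorem 1.5 finishes the proof. ∎

*Proof of Theorem 1.2.* For $K_0>k_0$, the finitely many cases with $n<n_0$ are covered by Theorem 3.2. By (1.2), we must show that
$$\sum_{k\le K}(\lambda_k-\widehat\lambda_k^n)\asymp h^{2\nu}K^{1+\nu}.\tag{3.10}$$
All sums below run over indices larger than $k_0$.

Let $k_0<L\le K$. Ky Fan's variational principle gives
$$\sum_k(\widehat\mu_k-\mu_k)\le\operatorname{Tr}W,\qquad\sum_{k<L}(\widehat\mu_k-\mu_k)\ge\sum_{k<L}\langle Wu_k,u_k\rangle.$$
Subtracting, and using (2.7), (3.9) and $h^2L\lesssim1$, we find
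$$\sum_{k\ge L}(\widehat\mu_k-\mu_k)\le\sum_{k\ge L}\langle Wu_k,u_k\rangle\lesssim h^{2\nu}L^{\nu-1}.$$
Since $0\le\lambda_k-\widehat\lambda_k^n\le\lambda_k^2(\widehat\mu_k-\mu_k)$, the range $L\le k<2L$ contributes $O(h^{2\nu}L^{1+\nu})$ to (3.10). Dyadic summation proves the upper bound.

For the lower bound, let $G_K,W_K$ be the compressions of $G,W$ to the span of $u_{k_0+1},\dots,u_K$. By (2.6) and (2.7), $0\le W_K\le CG_K$. Hence
$$(G_K+W_K)^{-1}\le G_K^{-1}-(1+C)^{-1}G_K^{-1}W_KG_K^{-1}.$$
By min-max, $\sum_{k\le K}\widehat\lambda_k^n\le\operatorname{Tr}(G_K+W_K)^{-1}$. Choose $e_j$ with $\nu_j=\nu$; on a double, take an even eigensection with this exponent. Taking traces shows that the sum in (3.10) is at least $ch^{2\nu}\Sigma$, where $\Sigma:=\sum_{k\le K}|a_j(u_k)|^2$.

We have $\|\chi_\rho s_j\|\lesssim\rho^{1+\nu}$ and $\|\Delta(\chi_\rho s_j)\|\lesssim\rho^{\nu-1}$. Expand $\chi_\rho s_j$ in eigensections, split the sum at $K$, and use (3.9):
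$$1=a_j(\chi_\rho s_j)\lesssim\rho^{1+\nu}\Sigma^{1/2}+(\rho^2K)^{(\nu-1)/2}.$$
With $\rho^2=K_0/K$ and $K_0$ large, this gives $\Sigma\gtrsim K^{1+\nu}$. ∎

*Proof of Corollary 1.6.* By (2.7), $h^{-2\nu}W$ converges in norm to the operator with quadratic form $2\nu\kappa(\nu)\sum_{\nu_j=\nu}|a_j(Gf)|^2$. Apply first-order perturbation theory to the eigenvalue $1/\lambda$ of $G$. This proves the claim for $\widehat\lambda_k^n$, and Theorem 1.5 transfers it to $\lambda_k^n$. ∎

## 4. Spectral clusters at a conical point

To prove Theorem 3.6, we test against an outgoing wave of frequency $\omega=\sqrt\lambda$ emitted at $P_j$, followed up to distance $\omega^{1/3}$. Each direction is switched off before it comes close to a vertex, so no diffraction has to be analyzed.

### 4.1. A truncated outgoing wave, a proof of Theorem 3.6

We may assume that $\omega$ is large. Let $C_j$ be the infinite cone tangent to $\Psi$ at $P_j$, with its tiling by unit squares and its flat bundle. We measure $\theta$ from a side of a tile and put $\mathbf e_\theta:=(\cos\theta,\sin\theta)$.

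Let $U\subset C_j$ be the open set of points $x\ne P_j$ such that the segment $(P_j,x]$ contains no vertex. The exponential map $\mathsf p:U\to\Psi$ is a local isometry respecting the tilings. Radial parallel transport identifies the bundles. Summation over the fibers, denoted $\mathsf p_*$, commutes with $\Delta$.

For $R,b>0$, put $\ell_R:=\sqrt{R/\omega}$ and
$$B_R(b):=\{\theta:\ |\gamma\wedge\mathbf e_\theta|\le b\,\ell_R\ \text{ for some }\gamma\in\mathbb Z^2,\ 0<|\gamma|\le8R\}.$$
These sets increase with $R$, are empty for $R<1/8$, and are invariant under the symmetries of the square. The $\ell_R/R$-neighborhood of $B_R(b)$ lies in $B_R(b+8)$. Their measure satisfies
$$|B_R(b)|\lesssim\sum_{0<|\gamma|\le8R}\frac{b\,\ell_R}{|\gamma|}\lesssim b\,R\,\ell_R.\tag{4.1}$$

The next statement is proved in Section 4.2.

**Proposition 4.1.** *Let $1/32\le R\le\omega^{1/3}$. Let $A$ be a smooth section over $C_j$, supported in $\{R/2\le r\le4R,\ \theta\notin B_R(1)\}$, with $|\nabla^lA|\le\ell_R^{-l}$ for $0\le l\le3$. Then $\operatorname{supp}A\subset U$, and*
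$$\|\mathsf p_*(e^{\mathrm i\omega r}A)\|^2\lesssim\operatorname{Area}\{x:\operatorname{dist}(x,\operatorname{supp}A)\le\ell_R\}.$$

*Proof of Theorem 3.6.* Let $\vartheta_R=\vartheta(r/R)$, $R\in2^{\mathbb Z}$, be a smooth partition of unity with $\operatorname{supp}\vartheta_R\subset[R/2,2R]$. Mollify the indicator function of the complement of $B_R(9)$ at scale $\ell_R/(2R)$. The resulting function $\eta_R(\theta)$ vanishes near $B_R(1)$, equals $1$ outside $B_R(17)$, and satisfies $|\partial_\theta^l\eta_R|\lesssim(R/\ell_R)^l$.

Let $R_*$ be the largest power of $2$ not exceeding $\omega^{1/3}$, and put
$$\eta:=\sum_{R\le R_*}\vartheta_R\,\eta_R,\qquad H:=c_j\,\omega^{\nu_j}H^{(1)}_{\nu_j}(\omega r)\,e_j,\qquad v:=\mathsf p_*(\eta H).$$
Here $H^{(1)}_{\nu_j}$ is the Hankel function, and the constant $c_j$ makes $s_j^*$ the leading term of $H$ at $r=0$. We have $(\Delta-\omega^2)H=0$, and $\eta=1$ for $r\le1/16$. For $r\ge1/64$, the standard Hankel asymptotics gives
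$$H=\omega^{\nu_j}e^{\mathrm i\omega r}m(r)\,e_j,\qquad|\partial_r^lm|\lesssim(\omega r)^{-1/2}r^{-l}.$$

The power series of $H$ shows that $v-\chi_1s_j^*\in\operatorname{Dom}\Delta$. So (2.3) and the symmetry of $\Delta$ give
$$a_j(u)=\langle(\Delta-\omega^2)u,v\rangle-\langle u,(\Delta-\omega^2)v\rangle.\tag{4.2}$$

We first estimate $v$. The terms with $R<1/32$ are supported where $\mathsf p$ is injective, and their sum has norm $O(\omega^{\nu_j-1/2})$. By Proposition 4.1, each other term has norm $O(\omega^{\nu_j}(\omega R)^{-1/2}R)$. Summing over $R$ gives
$$\|v\|\lesssim\omega^{\nu_j-1/3}.\tag{4.3}$$

Next, write $\vartheta_{2R}\cdot(\Delta-\omega^2)(\eta H)=e^{\mathrm i\omega r}E_R$. This vanishes unless $1/32\le R\le R_*$. On the support of $\vartheta_{2R}$ only $\eta_R,\eta_{2R},\eta_{4R}$ occur, so $E_R$ is supported off $B_R(1)$.

We have $(\Delta-\omega^2)(\eta H)=(\Delta\eta)H-2\nabla\eta\cdot\nabla H$. The quantities $|\nabla^2\eta|$, $\omega|\partial_r\eta|$ and $|\nabla\eta|/R$ are all $O(\omega/R)$, and each further derivative costs at most $C/\ell_R$. Hence
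$$|\nabla^lE_R|\lesssim\omega^{\nu_j+1/2}R^{-3/2}\ell_R^{-l}.$$

If $4R\le R_*$, then $E_R$ is supported in the directions $B_{4R}(17)$. By (4.1), the $\ell_R$-neighborhood of its support has area $O(R^3\ell_R)$. If $4R>R_*$, the same bound holds because $R\ell_R\asymp1$. Proposition 4.1 now gives
$$\|(\Delta-\omega^2)v\|\lesssim\sum_{R\le R_*}\omega^{\nu_j}(\omega R)^{1/4}\lesssim\omega^{\nu_j+1/3}.\tag{4.4}$$

If $u$ has spectrum in $[\omega^2,\omega^2+\omega^{2/3}]$, then (4.2)–(4.4) give $|a_j(u)|\lesssim\omega^{\nu_j+1/3}\|u\|$. The sum in Theorem 3.6 is the squared norm of $a_j$ on this spectral subspace. ∎

### 4.2. Almost orthogonality of the sheets, a proof of Proposition 4.1

Write $\ell:=\ell_R$. For a small $c>0$, the points within distance $c\ell$ of $\operatorname{supp}A$ have $r\le8R$ and $\theta\notin B_R(1/2)$. They therefore lie in $U$. In particular, $\mathsf p(\operatorname{supp}A)$ stays at distance at least $c\ell$ from the vertices.

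Choose embedded Euclidean discs $Q\subset\Psi$ of radius $c\ell/10$, centered in $\mathsf p(\operatorname{supp}A)$ and with bounded overlap, whose concentric halves $\frac12Q$ cover this set. Every point of $\operatorname{supp}A$ above $Q$ lies in a *lift* of $Q$, that is, a disc in $U$ mapped isometrically onto $Q$. Let $I_Q$ be the set of lifts meeting $\operatorname{supp}A$.

All these lifts have bounded overlap and lie in the $\ell$-neighborhood of $\operatorname{supp}A$. So it suffices to prove
$$\int_{\frac12Q}|\mathsf p_*(e^{\mathrm i\omega r}A)|^2\lesssim\ell^2\,\#I_Q.\tag{4.5}$$

Take a Euclidean coordinate $y$ on $Q$ in which the tiling is the standard one, and let $y_0$ be the center of $Q$. On a lift $m\in I_Q$, we have $r=|y+\gamma_m|$ for some $\gamma_m\in\mathbb Z^2$. Each lattice vector arises from boundedly many lifts, since it determines $r\mathbf e_\theta$ at the center of the lift up to a symmetry of the square.

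Put $\zeta_m:=\omega(y_0+\gamma_m)/|y_0+\gamma_m|$. As $\omega\ell^2=R$, Taylor expansion of the phase shows that the lift $m$ contributes
$$e^{\mathrm i\zeta_m\cdot y}b_m(y),\qquad|\nabla^lb_m|\lesssim\ell^{-l}\quad(l\le3).$$
Bound the indicator function of $\frac12Q$ by a bump function on $Q$, and integrate by parts three times. The left side of (4.5) is then at most
$$C\ell^2\sum_{m,m'\in I_Q}\big(1+\ell|\zeta_m-\zeta_{m'}|\big)^{-3}.\tag{4.6}$$

Fix $m$, and let $\theta\notin B_R(1)$ be the direction of $y+\gamma_m$ at a point of this lift in $\operatorname{supp}A$. If $|\zeta_m-\zeta_{m'}|\le1/\ell$, then the directions of $y_0+\gamma_m$ and $y_0+\gamma_{m'}$ differ from $\theta$ by $O(\ell/R)$. So $\gamma_{m'}$ lies in a fixed rectangle of size $O(R)\times O(\ell)$ with long side parallel to $\mathbf e_\theta$.

This rectangle is covered by boundedly many parallel rectangles of size $R\times\ell$. Each of them contains at most one point of $\mathbb Z^2$, because $\theta\notin B_R(1)$. Hence every disc of radius $1/(2\ell)$ contains boundedly many of the $\zeta_m$. The sum over $m'$ in (4.6) is therefore bounded for each $m$, which proves (4.5). ∎
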